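# Dilates of one box: a short proof of the Forrest–Hunton–Kellendonk theorem on projection patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forrest, Hunton and Kellendonk showed that the cohomology of a canonical projection pattern is finitely generated if an associated hyperplane arrangement has finitely many orbits of vertices, and has infinite rank otherwise. We give a short, self-contained proof. In the infinite case, one Laurent-polynomial invariant shows that the dilates of a single box are linearly independent. The finite case follows from Hilbert's basis theorem. We also derive the rank formulas from one formula valid in every codimension.

## 1. Statements and earlier work

### 1.1 Arrangements

Let $V$ be a real vector space of dimension $m\ge1$. Let $\Gamma$ be a finitely generated abelian group acting on $V$ by translations, with dense orbits. Let $\mathcal C$ be a union of finitely many $\Gamma$-orbits of affine hyperplanes.

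For each direction of hyperplane in $\mathcal C$, fix a *normal*: a nonzero linear form that is constant on those hyperplanes. We assume that the normals span $V^*$. A *frame* is an ordered basis $x=(x_1,\dots,x_m)$ of $V^*$ consisting of normals. There are finitely many frames.

A *flat* is a nonempty intersection of members of $\mathcal C$, or $V$ itself. A *vertex* is a flat of dimension $0$. Write $\mathcal P$ for the set of vertices and $L_0=|\mathcal P/\Gamma|$.

A *step function* is an integer-valued function of bounded support that is constant on each chamber of some finite set of hyperplanes, called its *walls*. We identify step functions that agree almost everywhere. Let $M$ be the $\mathbb Z\Gamma$-module of step functions with walls in $\mathcal C$. It is generated by the indicators of polytopes with facets in members of $\mathcal C$, and is denoted $CV_{\mathcal C}$ in [FHK].

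**Theorem 1.**

(a) *If $L_0=\infty$, there is a parallelepiped $B$ whose dilates $B,2B,3B,\dots$ about one corner define linearly independent elements of $H_0(\Gamma;M)\otimes\mathbb Q$.*

(b) *If $L_0<\infty$, then $M$ is a finitely generated $\mathbb Z\Gamma$-module, and every $H_p(\Gamma;M)$ is a finitely generated abelian group.*

### 1.2 Patterns

Let $E\subset\mathbb R^N$ be a subspace of dimension $d$, and put $n=N-d$. Let $\rho$ be the orthogonal projection onto $E^\perp$, and let $K=\rho([0,1]^N)$. A *lattice translate* in $E^\perp$ is a translate by an element of $\rho(\mathbb Z^N)$. For $v\in\mathbb R^N$ put
$$P_v=(v+\mathbb Z^N)\cap(K+E).$$

Fix a *nonsingular* $u\in E^\perp$, meaning that $O=u+\rho(\mathbb Z^N)$ misses $\partial K$. The *hull* $\Omega$ is the closure of $\{P_u+e:e\in E\}$ in the compact space of closed subsets of $\mathbb R^N$, with the topology of local convergence. This is the hull of the canonical projection pattern, under the standing convention of [FHK, §IV.2].

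The pattern determines the following data.

- $V$ is the identity component of the closure of $\rho(\mathbb Z^N)$.
- $\Gamma=\mathbb Z^N\cap\rho^{-1}(V)$, acting on $V$ through $\rho$.
- $\mathcal H$ is the set of lattice translates of the hyperplanes of $E^\perp$ spanned by $n-1$ of the vectors $\rho(e_i)$.
- $\mathcal C$ is the set of nonempty traces $(H-u)\cap V$, for $H\in\mathcal H$.

We exclude only the trivial, fully periodic case $V=0$. In particular, $E^\perp$ may contain lattice vectors, as it does for the Penrose tilings.

**Theorem 2** (Forrest–Hunton–Kellendonk). *If $L_0=\infty$, then $H^d(\Omega;\mathbb Z)\otimes\mathbb Q$ is infinite dimensional, so $H^d(\Omega;\mathbb Z)$ is infinitely generated. If $L_0<\infty$, then $H^*(\Omega;\mathbb Z)$ is finitely generated.*

Here $H^*$ is Čech cohomology. It equals the cohomology of the pattern groupoid used in [FHK]; see the end of §3. The first assertion is the main theorem [FHK, IV.2.9]. The second is its converse, [FHK, V.2.4] together with the finite generation in V.2.5.

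### 1.3 Earlier proofs, and what is new

The proof of the first assertion in [FHK, §§IV.3–5] has the following steps.

1. Split the normals into indecomposable sets.
2. By induction over a connected graph, construct polytopes on which a given flag is uniquely incident.
3. Build an invariant modulo $2$ from flag incidences.
4. Treat one-dimensional factors by a separate argument, and reassemble the factors.
5. Pass from $\mathbb Z/2$ to $\mathbb Q$ using torsion-freeness.

The general torsion-freeness statement used in step 5 is now known to be false [GHK2, §1]. The converse is proved in [FHK, §§V.3–5] by induction through a spectral sequence; see also [FHK2]. Later work [Ju, GHK2] uses the theorem by citation, and I know of no shorter proof in the literature.

**The new contribution is the proof in §2.** It replaces all five steps by one invariant evaluated on boxes. It needs no decomposition into cases and no information about torsion, and it gives explicit independent classes. The same jump operators prove the converse in two paragraphs.

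Section 3 proves the passage from Theorem 1 to Theorem 2, so no result of [FHK] is assumed. We use only standard algebra and algebraic topology [Bre, Bro].

Section 4 is not needed for Theorem 2. It gives a short proof of the other principal results of the memoir: the Euler characteristic formula and the rank formulas in codimension at most $3$. The latter include the correction found in [GHK1].

Several ideas are borrowed. Integrated jumps are Hadwiger's flag functionals [Ha], which Grepstad and Lev [GL] adapted to subgroups of translations. That complete flags detect step functions is classical; see [KKT] for a recent account. Criterion (1) below is close to [FHK, IV.6.3] and to the rank conditions of [Ju]. Step 1 of §3 follows the idea of [FHK, IV.2.6]. Section 4 adapts Dupont's method for translational scissors congruence [Du].

## 2. Proof of Theorem 1

### Jumps

Let $f$ be a step function on $\mathbb R^m$ and let $a\in\mathbb R$. Its *jump* across $\{x_1=a\}$ is
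$$(J_af)(y)=f(a+0,y)-f(a-0,y),\qquad y\in\mathbb R^{m-1}.$$
This is defined and locally constant wherever $(a,y)$ lies on no wall other than $\{x_1=a\}$. So $J_af$ is a step function whose walls are traces of walls of $f$. (A step function on $\mathbb R^0$ is an integer.) It vanishes unless $\{x_1=a\}$ is a wall of $f$.

For $a\in\mathbb R^k$ put $J_a=J_{a_k}\cdots J_{a_1}$. Then $J_a$ is additive, and $J_af$ is a step function on $\mathbb R^{m-k}$. Two properties follow by iteration.

**(J1)** For fixed $f$ and $k$, we have $J_af=0$ for all but finitely many $a\in\mathbb R^k$.

**(J2)** If $f'$ is the translate of $f$ by $(b,c)\in\mathbb R^k\times\mathbb R^{m-k}$, then $J_{a+b}f'$ is the translate of $J_af$ by $c$.

### Part (a)

The group $H_0(\Gamma;M)$ is $M$ modulo differences of $\Gamma$-translates. Both it and $L_0$ depend only on the image of $\Gamma$ in $V$, so we may assume $\Gamma\subset V$.

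A frame $x$ identifies $V$ with $\mathbb R^m$. It identifies $\Gamma$ with a subgroup of the finitely generated group
$$G_x=x_1(\Gamma)\times\dots\times x_m(\Gamma).$$
Each vertex is the intersection of $m$ hyperplanes whose normals form a frame $x$. As these hyperplanes move independently through their $\Gamma$-orbits, their intersection runs through a coset of $G_x$. Thus $\mathcal P$ is a finite union of such cosets, and every frame occurs. Hence
$$L_0<\infty\iff G_x/\Gamma\ \text{ is finite for every frame }x.\tag{1}$$

Suppose $L_0=\infty$. By (1), for some frame there is a nonzero homomorphism $h:G_x\to\mathbb Z$ that vanishes on $\Gamma$. Write $h(a)=\sum_i h_i(a_i)$. Order the frame so that $h_i\ne0$ exactly for $i\le k$; then $k\ge1$. Choose the origin so that each $\{x_i=0\}$ belongs to $\mathcal C$. Then $\{x_i=t\}\in\mathcal C$ for all $t\in x_i(\Gamma)$.

Define an additive map $\Phi:M\to\mathbb R[z,z^{-1}]$ by
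$$\Phi(f)=\sum_{a\in x_1(\Gamma)\times\dots\times x_k(\Gamma)} z^{\,h_1(a_1)+\dots+h_k(a_k)}\int_{\mathbb R^{m-k}}J_af .$$
For $k=m$ the integral means the integer $J_af$. The sum is finite by (J1). By (J2), translating $f$ by $\gamma\in\Gamma$ multiplies $\Phi(f)$ by $z^{h(\gamma)}=1$. So $\Phi$ induces a $\mathbb Q$-linear map on $H_0(\Gamma;M)\otimes\mathbb Q$.

Each $x_i(\Gamma)$ is nonzero, by density. Choose positive $g_i\in x_i(\Gamma)$, with $h_i(g_i)\neq0$ for $i\le k$, and let $B=\prod_i[0,g_i]$. For every integer $j\ge1$ we have $1_{jB}\in M$. The indicator of an interval jumps by $+1$ at its left end and by $-1$ at its right end. Therefore
$$\Phi(1_{jB})=j^{\,m-k}\varphi(z^j),\qquad\text{where}\quad \varphi(z)=\prod_{i>k}g_i\cdot\prod_{i\le k}\bigl(1-z^{h_i(g_i)}\bigr).$$
The Laurent polynomial $\varphi$ is nonzero and vanishes at $1$, so it is not constant. Hence the polynomials $\varphi(z^j)$ have pairwise distinct highest exponents or pairwise distinct lowest exponents. They are therefore linearly independent, and so are the classes of the $1_{jB}$. ∎

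### Part (b)

For a frame $x$ and a vertex $p$, let $J^x_pf\in\mathbb Z$ be the $m$-fold jump of $f$ at $p$ in the coordinates $x$. By (J1) and (J2),
$$f\longmapsto\sum_{x,p}(J^x_pf)\,[x,p]$$
is a $\mathbb Z\Gamma$-module map from $M$ to the free abelian group on $\{\text{frames}\}\times\mathcal P$.

This map is injective. A nonzero $f$ vanishes on unbounded chambers, so it takes different values on two adjacent chambers. Its jump across the wall $H_1$ between them is a nonzero step function on $H_1$. For the same reason, that function has a nonzero jump across the trace of another wall $H_2$. Continuing gives walls $H_1,\dots,H_m$ with independent normals $x_1,\dots,x_m$, meeting in a vertex $p$ with $J^x_pf\ne0$.

If $L_0<\infty$, the target is a finitely generated $\mathbb Z\Gamma$-module. The ring $\mathbb Z\Gamma$ is Noetherian by Hilbert's basis theorem. So $M$ is finitely generated and has a resolution by finitely generated free modules. Hence $H_p(\Gamma;M)=\operatorname{Tor}_p^{\mathbb Z\Gamma}(\mathbb Z,M)$ is finitely generated for every $p$. ∎

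## 3. From patterns to step functions

Theorem 2 follows at once from Theorem 1 and the next proposition. The statement is due to [FHK]; we give a direct proof.

**Proposition 3.** *The data $(V,\Gamma,\mathcal C)$ of §1.2 satisfy the hypotheses of §1.1, and $H^{d-p}(\Omega;\mathbb Z)\cong H_p(\Gamma;M)$ for all $p\in\mathbb Z$.*

*Proof.* By the structure of closed subgroups of Euclidean space, $Y=\overline O$ is a discrete union of translates of $V$, which we call *sheets*. The group $\mathbb Z^N$ permutes the sheets transitively, with stabilizer $\Gamma$. The group $\rho(\Gamma)$ is dense in $V$, and $\mathbb Z^N/\Gamma$ is a lattice in $E^\perp/V$.

**Step 1: the window.** We claim that every closed half-space bounded by a member of $\mathcal H$ is a locally finite union of lattice translates of $K$.

Let $\ell\neq0$ be a linear form on $E^\perp$ that vanishes on $n-1$ independent vectors $\rho(e_i)$, $i\in I$. Let $w$ be the corner of the unit cube with $w_i=1$ exactly when $\ell\rho(e_i)<0$. Then $\ell\rho(w)=\min_K\ell$. Choose $e=\pm e_j$ with $\ell\rho(e)>0$. The cube has the face
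$$w+[0,1]e+\sum_{i\in I}[0,1]e_i .$$
The translates of this face by $\mathbb Z_{\ge0}e+\sum_{i\in I}\mathbb Ze_i$ project to a tiling of the half-space $\{\ell\ge\ell\rho(w)\}$. The corresponding translates of $K$ lie in this half-space and form a locally finite cover of it. Translating by lattice vectors, and replacing $\ell$ by $-\ell$, proves the claim.

In particular, each $H\in\mathcal H$ is covered by lattice translates of $\partial K$, so it misses $O$. Conversely, each facet of $K$ is the image of a face of the cube, so it lies in a member of $\mathcal H$.

Let $R$ be the ring (without unit) of functions on $O$ generated by the indicators of lattice translates of $K$. Every element of $R$ is the restriction of a step function with walls in $\mathcal H$. Also, $R$ contains the product of any integer polynomial in indicators of $\mathcal H$-half-spaces with the indicator of any finite union of lattice translates of $K$. This follows from the claim, by local finiteness.

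Every element of $M$ is a polynomial in half-space indicators, and finitely many translates of $K$ cover its support. Identifying $V$ with $u+V$, we conclude:
$$\text{the restrictions of the elements of $R$ to $O\cap(u+V)$ form the module $M$.}\tag{2}$$

We now check the remaining hypotheses of §1.1. No $H\in\mathcal H$ contains $u$, so the members of $\mathcal C$ are hyperplanes of $V$. The normals of $\mathcal H$ span the dual of $E^\perp$, so their restrictions span $V^*$. If $H$ meets $u+V$, its direction maps onto $E^\perp/V$. That direction is spanned by projected lattice vectors, so $\operatorname{Stab}(H)+\Gamma$ has finite index in $\mathbb Z^N$. Thus $\mathcal C$ has finitely many $\Gamma$-orbits.

**Step 2: a covering of the hull.** Put
$$W=\overline{O\cap K}=\overline{Y\cap\operatorname{int}K}.$$
This set is compact. It is nonempty because the lattice translates of $K$ cover $E^\perp$.

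Each $S\in\Omega$ is a limit of sets $P_{v_j}$ with $v_j\in u+E+\mathbb Z^N$. After adjusting by lattice vectors and passing to a subsequence, $v_j\to v$ with $\rho(v)\in Y$. Then
$$(v+\mathbb Z^N)\cap\rho^{-1}(\operatorname{int}K)\ \subset\ S\ \subset\ (v+\mathbb Z^N)\cap\rho^{-1}(W).$$
Since $\rho(v+\mathbb Z^N)$ is dense in $Y$, it follows that $\overline{\rho(S)}=W$. In particular, $S$ is a nonempty subset of one coset of $\mathbb Z^N$, and this coset depends continuously on $S$. Therefore
$$\widetilde\Omega=\{(S,v)\in\Omega\times\mathbb R^N: S\subset v+\mathbb Z^N\}$$
is a regular covering of $\Omega$ with group $\mathbb Z^N$.

Translating $S$ and $v$ together along $E$ gives $\widetilde\Omega\cong Z\times E$, where $Z=\{(S,v)\in\widetilde\Omega:v\in E^\perp\}$. Deck transformations act diagonally, and by translations on $E$. The points $(P_v,v)$ with $v\in O$ form a dense invariant copy of $O$ in $Z$.

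For $\gamma\in\mathbb Z^N$ define $s_\gamma(S,v)=1_S(v+\gamma)$ on $Z$. These functions are continuous, have compact support, and have no common zero. They also separate points: their values determine $S-v$, hence $\overline{\rho(S-v)}=W-v$, hence $v$, hence $S$.

So the compact open support of each $s_\gamma$ embeds in $\{0,1\}^{\mathbb Z^N}$. It follows that $Z$ is totally disconnected and that the $s_\gamma$ generate the ring $C_c(Z,\mathbb Z)$. On $O$, the function $s_\gamma$ is the indicator of $K-\rho(\gamma)$. Hence $C_c(Z,\mathbb Z)=R$.

The continuous map $Z\to Y$, $(S,v)\mapsto v$, splits this module as a direct sum over the sheets. By (2),
$$C_c(Z,\mathbb Z)\cong\operatorname{Ind}_\Gamma^{\mathbb Z^N}M.\tag{3}$$

**Step 3: cohomology.** Let $\mathcal F$ be the direct image with proper supports of the constant sheaf $\mathbb Z$ under $\widetilde\Omega\to\Omega$. Its stalks are free of rank one over $\mathbb Z[\mathbb Z^N]$, and
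$$H^q(\Omega;\mathcal F)=H^q_c(Z\times\mathbb R^d)=\begin{cases}C_c(Z,\mathbb Z),&q=d,\\0,&q\neq d.\end{cases}$$
This is equivariant, since translations of $E$ preserve orientation.

Tensor $\mathcal F$ over $\mathbb Z[\mathbb Z^N]$ with the Koszul resolution of $\mathbb Z$. This gives a finite resolution $\Lambda^\bullet\mathbb Z^N\otimes\mathcal F\to\mathbb Z$ of the constant sheaf on $\Omega$. Its terms have cohomology only in degree $d$, so its hypercohomology spectral sequence has one row. Hence
$$H^{d-p}(\Omega;\mathbb Z)\cong H_p\bigl(\mathbb Z^N;C_c(Z,\mathbb Z)\bigr).$$
By (3) and Shapiro's lemma, the right side is $H_p(\Gamma;M)$. ∎

This completes the proof of Theorem 2.

**The groupoid formulation.** The pattern groupoid of [FHK] is the reduction of $\Omega\rtimes E$ to a complete transversal. It is Morita equivalent to $Z\rtimes\mathbb Z^N$, because both are equivalent to $\widetilde\Omega\rtimes(E\times\mathbb Z^N)$. Cohomology of étale groupoids is Morita invariant (see [CM]), so its cohomology is $H^*(\mathbb Z^N;C(Z,\mathbb Z))$. The space $Z\times E$ has cohomology $C(Z,\mathbb Z)$ in degree $0$ and none elsewhere. The Cartan–Leray spectral sequence of the covering therefore identifies the groupoid cohomology with $H^*(\Omega;\mathbb Z)$.

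**Generic patterns** ([FHK, IV.6.10]). Let $n\ge2$ and $d\ge1$. For generic $E$, the vectors $\rho(e_1),\dots,\rho(e_n)$ form a basis of $E^\perp$, and the $nd$ coordinates of the other $\rho(e_j)$ are rationally independent together with $1$. Then $V=E^\perp$ by Kronecker's theorem, and the coordinate forms give a frame $x$. The group $G_x$ has rank $n(d+1)>N$. By (1) and Theorem 2, $H^d(\Omega;\mathbb Z)$ has infinite rank.

## 4. The ranks in the finite case

In this section $L_0<\infty$ and, as in [FHK, V.2.1], $\Gamma$ is a subgroup of $V$. For a flat $X$ with direction $\vec X$, let $\Gamma^X=\Gamma\cap\vec X$ be its stabilizer, and put $U_X=\mathbb Q\Gamma\cap\vec X=\Gamma^X\otimes\mathbb Q$.

A *chain of length $k$* is a sequence of flats $c=(X_0\subsetneq\dots\subsetneq X_k=V)$. Every flat contains a vertex, and finitely many flats pass through each vertex. So there are finitely many orbits $[c]$ of chains.

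For each $q\ge0$ define a finite-dimensional rational chain complex $F^q$ by
$$F^q_k=\bigoplus_{[c]\text{ of length }k}\Lambda^qU_{X_0},\qquad \partial=\sum_{i<k}(-1)^i(\text{omit }X_i).$$
Omitting $X_0$ uses the inclusion $U_{X_0}\subset U_{X_1}$.

**Theorem 4.** *For all $p\in\mathbb Z$,*
$$H_p(\Gamma;M)\otimes\mathbb Q\ \cong\bigoplus_{k+q=p+m}H_k(F^q).$$

Call the set of normals *indecomposable* if it cannot be split into two nonempty sets whose spans meet only in $0$.

**Lemma 5.** *There is a $\mathbb Q$-linear retraction $r:V\to\mathbb Q\Gamma$ with $r(\vec X)\subset U_X$ for every flat $X$. Moreover, $U_X=0$ only for vertices. If the normals are indecomposable, then $\dim_{\mathbb Q}U_X=\nu\dim X$, where $\nu=(\operatorname{rank}\Gamma)/m$.*

*Proof.* For a normal $\ell$ put $T_\ell=\ell(\mathbb Q\Gamma)$, a nonzero finite-dimensional $\mathbb Q$-subspace of $\mathbb R$. By (1), in every frame
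$$\mathbb Q\Gamma=T_{x_1}\times\dots\times T_{x_m}.$$
Using a frame adapted to $X$, we see that $U_X$ is a product of $\dim X$ of the spaces $T_\ell$.

Fix a frame and write a normal as $\ell=\sum c_ix_i$. Suppose $c_i\ne0$. Then $c_iT_{x_i}\subset T_\ell$. Replacing $x_i$ by $\ell$ gives another frame, so these two spaces have equal dimension. Hence $T_\ell=c_iT_{x_i}$. In particular, sorting the normals by $\dim T_\ell$ decomposes them, unless this dimension is constant. This proves the assertions about $U_X$.

For the nonzero finite-dimensional $\mathbb Q$-subspaces $T\subset\mathbb R$, we can choose $\mathbb Q$-linear retractions $r_T:\mathbb R\to T$ such that
$$r_{cT}(ct)=c\,r_T(t)\qquad(c\neq0).$$
Indeed, $\{c:cT\subset T\}$ is a finite-dimensional $\mathbb Q$-subalgebra of $\mathbb R$, hence a field. For one $T$ in each homothety class, take $r_T$ linear over this field. The displayed rule then defines the others unambiguously.

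Put $r(v)=(r_{T_{x_i}}(v_i))_i$. Then $\ell(r(v))=r_{T_\ell}(\ell(v))$ for every normal $\ell$. So $r$ preserves each $\ker\ell$, and hence each $\vec X$. ∎

*Proof of Theorem 4.* Let $S_*(X)$ be the rational singular chain complex of $X$. With $\partial$ as above and the singular boundary,
$$A_{kq}=\bigoplus_{c\text{ of length }k}S_q(X_0)$$
is a double complex of free $\mathbb Q\Gamma$-modules.

*The homology of $A$.* For fixed $q$, the complex $A_{*q}$ splits as a sum over the singular simplices $\sigma$ of $V$. If $\sigma$ lies in no proper flat, its summand is $\mathbb Q$ in degree $0$. Otherwise the summand is the augmented order complex of the proper flats containing $\sigma$. These flats have a least element, so the summand is acyclic. Thus $A$ is quasi-isomorphic to $S_*(V)/\sum_{H\in\mathcal C}S_*(H)$.

Replace $\mathcal C$ here by a finite subset whose normals span. Its hyperplanes are subcomplexes of a triangulation of $V$. By excision, the homology is then $\bigoplus_CH_*(\overline C,\partial C;\mathbb Q)$, summed over the chambers. A bounded chamber contributes $\mathbb Q$ in degree $m$. An unbounded closed chamber contains no line, so it is homeomorphic to a half-space and contributes nothing.

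Under refinement, the class of a chamber goes to the sum of the classes of its pieces. Taking the direct limit shows that the homology of $A$ is $M\otimes\mathbb Q$, concentrated in degree $m$. Since $A$ is free, its coinvariants satisfy
$$H_{p+m}(A_\Gamma)\cong H_p(\Gamma;M)\otimes\mathbb Q.$$

*The homology of $A_\Gamma$.* For a singular simplex $\sigma$ in $X$ with corners $v_0,\dots,v_q$, put
$$\omega(\sigma)=r(v_1-v_0)\wedge\dots\wedge r(v_q-v_0)\in\Lambda^qU_X .$$
This is translation invariant and compatible with inclusions of flats. It vanishes on boundaries, because it equals $\sum_i(-1)^i\,rv_0\wedge\cdots\widehat{rv_i}\cdots\wedge rv_q$. So $\omega$ is a map of double complexes $A_\Gamma\to F$, where $F$ has zero differential in the $q$ direction.

The $k$th column of $A_\Gamma$ is $\bigoplus_{[c]}S_*(X_0)_{\Gamma^{X_0}}$. The complex $S_*(X)$ is a free resolution of $\mathbb Q$ over $\mathbb Q\Gamma^X$. So its coinvariants have homology $H_q(\Gamma^X;\mathbb Q)=\Lambda^qU_X$ [Bro, V.6]. The class $g_1\wedge\dots\wedge g_q$ is represented by the affine cube with edges $g_i$, cut into $q!$ oriented simplices. The map $\omega$ sends it to $q!\,g_1\wedge\dots\wedge g_q$. Thus $\omega$ is a homology isomorphism on every column, and hence on total complexes. ∎

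### The formulas of [FHK, Chapter V]

Put $D_p=\operatorname{rank}H_p(\Gamma;M)$. The sum $\sum_q(-1)^q\dim\Lambda^qU_X$ is $1$ for a vertex and $0$ otherwise. Theorem 4 therefore gives
$$e:=\sum_p(-1)^pD_p=\sum_{[c]:\ \dim X_0=0}(-1)^{m+\operatorname{length}(c)},$$
which is [FHK, V.2.8].

Now let the normals be indecomposable, and let $L_s$ be the number of orbits of $s$-dimensional flats. Below, $\theta$ runs over orbits of lines and $\alpha$ over orbits of planes. For $p>0$ only terms with $q>0$ occur in Theorem 4, so chains starting at a vertex drop out. Once these $D_p$ are known, we obtain $D_0$ from $e$, using
$$\sum_{p\ge1}(-1)^{p+1}\binom a{p+s}=\binom{a-1}s.$$

**Case $m=1$.** For $q>0$, the complex $F^q$ is $\Lambda^qU_V$ in degree $0$. Hence $D_p=\binom\nu{p+1}$ for $p>0$, and $D_0=\nu-1+L_0$.

**Case $m=2$.** For $q>0$, the complex $F^q$ is $\bigoplus_\theta\Lambda^qU_\theta\to\Lambda^qU_V$. With $r_p=\dim\sum_\theta\Lambda^{p+1}U_\theta$, we obtain [FHK, V.2.6]:
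$$D_p=\binom{2\nu}{p+2}+L_1\binom\nu{p+1}-r_p-r_{p+1}\qquad(p>0),$$
$$D_0=\binom{2\nu-1}2+L_1(\nu-1)+e-r_1 .$$

**Case $m=3$.** Write $\theta<\alpha$ if a line of $\theta$ lies in a plane of $\alpha$. That plane is then determined by the line. For $q>0$, the complex $F^q$ is
$$\bigoplus_{\theta<\alpha}\Lambda^qU_\theta\longrightarrow\bigoplus_\theta\Lambda^qU_\theta\ \oplus\ \bigoplus_\alpha\Lambda^qU_\alpha\longrightarrow\Lambda^qU_V .$$

For fixed $\alpha$, let $N^q_\alpha$ be the kernel of the sum map $\bigoplus_{\theta:\,\theta<\alpha}\Lambda^qU_\theta\to\Lambda^qU_\alpha$. View it as a subspace of $\bigoplus_\theta\Lambda^qU_\theta$. The rank of the first arrow is the rank of its $\alpha$-component, plus the rank of its $\theta$-component on the kernel of the $\alpha$-component. So the two arrows have ranks
$$b_q=\sum_\alpha\dim\sum_{\theta:\,\theta<\alpha}\Lambda^qU_\theta+\dim\sum_\alpha N^q_\alpha,\qquad a_q=\dim\sum_\alpha\Lambda^qU_\alpha ,$$
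respectively. Put
$$\widetilde L_1=\#\{(\theta,\alpha):\theta<\alpha\}-L_1,\qquad R_p=a_{p+2}+b_{p+1}-L_1\binom\nu{p+1}.$$
Adding the dimensions of $H_0(F^{p+3})$, $H_1(F^{p+2})$ and $H_2(F^{p+1})$ gives
$$D_p=\binom{3\nu}{p+3}+L_2\binom{2\nu}{p+2}+\widetilde L_1\binom\nu{p+1}-R_p-R_{p+1}\qquad(p>0),$$
and hence
$$D_0=\binom{3\nu-1}3+L_2\binom{2\nu-1}2+\widetilde L_1(\nu-1)+e-R_1 .$$

These are the formulas of [FHK, V.2.7], with $R_p$ corrected. The expression printed there results from replacing $\sum_\alpha N^q_\alpha$ by the whole kernel of $\bigoplus_\theta\Lambda^qU_\theta\to\Lambda^qU_V$. Gähler, Hunton and Kellendonk found that these two spaces can differ, for example for the Ammann–Kramer tiling [GHK1, §5]; see also [GHK2, Theorem 6.5]. The derivation above does not use the rationality hypothesis of [GHK2].
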